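\documentclass[preprint,prd,aps,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Multi-state Dirac stars at arbitrary central redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of multi-state Dirac stars without a weak-field assumption. Any finite number of filled shells is allowed, with arbitrary masses, angular momenta, parities, node numbers and particle fractions. For every such choice and every central redshift $z>0$, the Einstein-Dirac equations have a smooth, static, spherically symmetric and asymptotically flat solution without horizons. The frequencies may be prescribed in place of the masses, so synchronized stars also exist for any number of states and any redshift. To our knowledge, earlier existence theorems treat only a single pair of fermions in a weak field. We further obtain connected families joining ground-state stars to excited stars, for both synchronized and nonsynchronized frequencies. Finally, we show that the binding energy is negative for $z\le1/8$, whatever the composition of the star.
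\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Massive fields bound by their own gravity are among the simplest models of compact objects without horizons, and they are also used to describe dark matter halos. The best known examples are boson stars~\cite{Kaup,Ruffini,Liebling}. Most of what is known about them is numerical, although Bizo\'n and Wasserman gave an existence proof for a single scalar field by a shooting method~\cite{Bizon}.

The spin-$1/2$ counterparts, called Dirac stars, were found numerically in 1999 by Finster, Smoller and Yau~\cite{FSY}. Their two-fermion solutions were later extended to a filled shell of higher angular momentum and followed far into the relativistic regime~\cite{Leith1,Leith2,Sun,AB}. The rigorous theory is much more limited. Rota Nodari~\cite{RotaNodari} and Stuart~\cite{Stuart} constructed two-fermion solutions near the Newtonian limit by perturbing the nondegenerate ground state of the Choquard equation. An earlier thesis of Bird~\cite{Bird}, which we know only at second hand, obtains small solutions from Schauder's theorem.

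Several states can also coexist in one star. Following the multi-state boson stars of Bernal et al.~\cite{Bernal}, Liang, Sun, Ren and Wang~\cite{Liang} computed multi-state Dirac stars (MSDSs) made of a nodeless pair of spinors and a pair with one node, with equal or different frequencies. Other configurations with several occupied levels were computed by Kain~\cite{Kain} and by Iwasawa and Sawado~\cite{Iwasawa}. The closest existence theorem that we know is the recent one of Ch\'avez Nambo and Sarbach~\cite{Nambo}. It concerns nonrelativistic bosons, and it yields energy minimizers with one radial state for each angular momentum.

In this work we prove that MSDSs exist in full general relativity for any finite list of states, any particle fractions and any central redshift. As far as we know, this is new even for a single ground-state pair once the field is strong. We seek a fixed point of the map that sends a metric to the metric generated by its bound states with given node numbers. This strategy goes back to Wolkowisky's treatment of the Hartree equations~\cite{Wolkowisky}, and the oscillation theory that we use is classical~\cite{Weidmann}. The difficulty is to control the map without smallness and without a sign for the radial pressure, which can be negative in Dirac stars~\cite{AB}. Three estimates overcome it. In a metric with monotone lapse, every bound state contributes positively to the Komar mass of every centered ball. The redshift then bounds the spatial metric in isotropic coordinates. Lastly, the node numbers bound the particle number.

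Section~\ref{sec2} gives the field equations, and Sec.~\ref{sec3} treats the center and infinity. In Sec.~\ref{sec4} we prove the existence theorem, apply it to synchronized and nonsynchronized frequencies, and estimate the binding energy. Section~\ref{sec5} summarizes the results and their limits.

\section{The model setup}\label{sec2}

We use Planck units and consider classical Dirac fields minimally coupled to gravity. The fields are grouped into shells $i=0,\dots,S$. Shell $i$ has mass $\mu_i>0$, frequency $\omega_i$ and angular eigenvalue $\kappa_i\in\mathbb Z\setminus\{0\}$. It consists of $2|\kappa_i|$ spinors with angular momentum $|\kappa_i|-1/2$ and common radial functions, so its energy-momentum tensor is spherically symmetric. We take the metric in isotropic form,
\begin{equation}
ds^2=-\alpha(x)^2dt^2+\psi(x)^4\left(dx^2+x^2d\Omega^2\right),\qquad r=x\psi^2 ,
\end{equation}
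where $r$ is the area radius. A prime denotes $d/dx$.

The separation of variables in this gauge is given in Eqs.~(13), (14) and (16) of Ref.~\cite{Sun}. Let $F$ and $G$ be the two real radial functions of that reference multiplied by $\sqrt{16\pi\alpha}\,r$. Omitting the shell index, the Dirac equation is
\begin{equation}\label{dirac}
G'=\frac{\kappa}{x}G-aF,\qquad F'=-\frac{\kappa}{x}F+bG,
\end{equation}
with
\begin{equation}
a=\psi^2(w+\mu),\qquad b=\psi^2(w-\mu),\qquad w=\frac{\omega}{\alpha}.
\end{equation}
Put $H=F^2+G^2$. The energy density and the radial and tangential pressures of the shell are
\begin{equation}\label{stress}
4\pi r^2\alpha\rho=wH,\qquad
4\pi r^2\alpha p=\frac{aF^2+bG^2}{\psi^2}-\frac{2\kappa FG}{r},\qquad
4\pi r^2\alpha p_T=\frac{\kappa FG}{r}.
\end{equation}
This tensor is conserved whenever Eq.~(\ref{dirac}) holds, since Eq.~(\ref{dirac}) gives $(4\pi r^2\alpha p)'=w'H+2\kappa FGr'/r^2$.

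For each shell we define
\begin{equation}\label{cumul}
\nu(x)=\int_0^x\frac{\psi^2H}{\alpha}\,dy,\qquad
u(x)=\frac{\omega}{2}\int_0^x\frac{d\nu}{\alpha\psi},\qquad
k(x)=\omega\nu(x)+\int_0^x(aF^2+bG^2)\,dy .
\end{equation}
The Noether charge of shell $i$ is $N_i=\nu_i(\infty)$, and $k_i(x)$ is its contribution to the Komar mass inside radius $x$. We write $N=\sum_iN_i$.

In terms of the total density and pressures, the Hamiltonian constraint and the $R_{tt}$ equation are
\begin{equation}
-(x^2\psi')'=2\pi x^2\psi^5\rho,\qquad (x^2\psi^2\alpha')'=4\pi x^2\psi^6\alpha(\rho+p+2p_T).
\end{equation}
Integrating from a regular center gives
\begin{equation}\label{einstein}
-x^2\psi'=\sum_iu_i,\qquad x^2\psi^2\alpha'=\sum_ik_i .
\end{equation}
The system is invariant under the scaling
\begin{equation}\label{scaling}
x\to\lambda x,\quad(\mu_i,\omega_i)\to(\mu_i,\omega_i)/\lambda,\quad
(F_i,G_i)\to\sqrt\lambda\,(F_i,G_i),\quad N_i\to\lambda^2N_i .
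\end{equation}
The model of Ref.~\cite{Liang} is the case $S=1$, $\kappa_0=\kappa_1=1$. In the notation used there, $(F_i,G_i)=\sqrt{32\pi\alpha}\,r\,(f_i,g_i)$ and $N_i=2Q_i$.

We shall use three consequences of Eq.~(\ref{dirac}). Write $(G,F)=\sqrt H(\cos\theta,\sin\theta)$, and let $(\tilde G,\tilde F)$ be a solution with the same $\kappa$ and coefficients $\tilde a,\tilde b$. Then
\begin{gather}
\theta'=-\frac{\kappa}{x}\sin2\theta+b\cos^2\theta+a\sin^2\theta,\label{angle}\\
(FG)'=bG^2-aF^2,\label{product}\\
(G\tilde F-F\tilde G)'=(\tilde a-a)F\tilde F+(\tilde b-b)G\tilde G.\label{wronski}
\end{gather}

\section{Boundary conditions}\label{sec3}

The metric functions are continuous and positive on $[0,\infty)$, with
\begin{equation}\label{bc}
\alpha(0)=\sigma_0=\frac1{1+z},\qquad\alpha(\infty)=\psi(\infty)=1 .
\end{equation}
Here $z$ is the central redshift. We first describe the admissible solutions of Eq.~(\ref{dirac}) in such a metric for $0\le\omega<\mu$.

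\emph{The center.} For $\kappa>0$ put $G=x^\kappa g$ and $F=x^{\kappa+1}f$. The \emph{regular solution} is defined by the Volterra system
\begin{equation}\label{volterra}
g(x)=1-\int_0^xy\,a(y)f(y)\,dy,\qquad f(x)=\int_0^1t^{2\kappa}\,b(tx)g(tx)\,dt .
\end{equation}
Iteration gives a unique solution, which depends continuously on $a,b$ in the uniform norm on compact intervals. For $\kappa<0$ we use the symmetry $(G,F,\kappa,a,b)\to(F,G,-\kappa,-b,-a)$ and choose the overall sign so that $F<0<G$ near the center. Let $\theta_-$ be the angle of the regular solution. It starts at $0$ for $\kappa>0$. For $\kappa<0$ it starts at $-\pi/2$ and immediately exceeds this value.

\emph{Infinity.} Choose $x_0,\delta>0$ such that $a\ge\delta$ and $b\le-\delta$ on $[x_0,\infty)$. On this half-line, the interval $0\le\theta\le\pi/2$ is invariant under Eq.~(\ref{angle}) for decreasing $x$. Take the solutions with $\theta(j)=\pi/4$ and let $j\to\infty$ along a subsequence. The limit $\theta_+$ stays in this interval on $[x_0,\infty)$. It cannot touch an endpoint, since it would then leave the interval. For the corresponding \emph{decaying solution}, Eq.~(\ref{product}) gives $(FG)'\le-\delta H\le-2\delta FG$. Hence
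\begin{equation}\label{decay}
\delta\int_x^\infty H\,dy\le FG(x)\le FG(x_0)\,e^{-2\delta(x-x_0)},\qquad x\ge x_0 .
\end{equation}
Since $H'/H$ is bounded there, $H$ also decays exponentially. The Wronskian of two square-integrable solutions is constant and integrable, hence zero. The decaying solution is therefore unique up to a factor.

A \emph{bound state} is a nonzero solution that is both regular and decaying. Its \emph{node number} $n$ is the number of zeros of $G$ in $(0,\infty)$. By a \emph{star} we mean a solution of Eqs.~(\ref{dirac}), (\ref{einstein}) and (\ref{bc}) in which $\alpha$ is nondecreasing, $N>0$, and each $(F_i,G_i)$ is a multiple of a bound state. The multiple is zero for an empty shell.

\emph{Smoothness.} A star is clearly smooth for $x>0$. Near the center, regard all functions as functions of $\xi=x^2$, and suppose that $\alpha$, $\psi$ and all $g_i$ are $C^j$ up to $\xi=0$. By Eq.~(\ref{volterra}), so are $f_i$ and $dg_i/d\xi$. The functions $F_i^2/x^2$ and $G_i^2/x^2$ are polynomials in $\xi,f_i,g_i$. Substituting $y=tx$ in Eq.~(\ref{cumul}) then shows that $u_i/x^3$ and $k_i/x^3$ are $C^j$. By Eq.~(\ref{einstein}), so are $d\psi/d\xi$ and $d\alpha/d\xi$. By induction, $\alpha,\psi,f_i,g_i$ are smooth in $x^2$. Thus the metric and the spinors are smooth in a Cartesian frame.

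\emph{The remaining Einstein equations.} Let ${\rm diag}(e_0,e_1,e_2,e_2)$ be the mixed components of the Einstein tensor minus $8\pi T^\mu{}_\nu$. Equations~(\ref{einstein}) state that $e_0=0$ and $e_1+2e_2=0$. The Bianchi identity then reduces to $(\alpha r^3e_1)'=0$. With a dot denoting $\psi^{-2}d/dx$, we have
\begin{equation}\label{radial}
r^2e_1=\dot r^2-1+2r\dot r\,\frac{\dot\alpha}{\alpha}-8\pi r^2p,\qquad \dot r=1+\frac{2x\psi'}{\psi}.
\end{equation}
This is bounded at the center, so $e_1=e_2=0$. Every star therefore solves the full Einstein-Dirac system. Multiplying $r^2e_1=0$ by $x$ and letting $x\to\infty$ shows that the ADM and Komar masses agree:
\begin{equation}\label{mass}
M=2\sum_iu_i(\infty)=\sum_ik_i(\infty).
\end{equation}

\section{Analytical results}\label{sec4}

Let $\Sigma=\{q:\ q_i\ge0,\ \sum_iq_i=1\}$ be the set of particle fractions. Convergence of stars means uniform convergence of $\alpha,\psi$, convergence of $\mu_i,\omega_i$, and $L^2$ convergence of $F_i,G_i$.

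\begin{theorem}\label{main}
For each shell $i=0,\dots,S$, prescribe $\kappa_i\in\mathbb Z\setminus\{0\}$, a node number $n_i\ge0$, and either the mass $\mu_i>0$ or the frequency $\omega_i>0$.

(a) For every $z>0$ and every $q\in\Sigma$ there is a star with these data, with central redshift $z$ and with $N_i=q_iN$.

(b) Let $(z(t),q(t))$, $0\le t\le1$, be a continuous path in $(0,\infty)\times\Sigma$. The set of pairs consisting of a value of $t$ and such a star with parameters $(z(t),q(t))$ has a compact connected subset on which $t$ takes every value in $[0,1]$.

(c) These stars satisfy
\begin{equation}
\frac{\mu_i}{1+z}<\omega_i<\mu_i,\qquad 1<\psi\le1+\frac z2 .
\end{equation}
For $z\le Z$ they also satisfy $cz\le N\le C\sqrt z$, where $c,C>0$ depend only on $Z$ and the shell data. For $z\le2$ the area radius is a global radial coordinate.
\end{theorem}

Since $\sigma_0\le\alpha<1$, none of these solutions has a horizon. For $z\le2$ they can be written in the Schwarzschild-type coordinates of Refs.~\cite{FSY,Liang}. The next two subsections contain the proof.

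\subsection{Bound states in a fixed metric}

Fix $Z>0$. A \emph{background} is a continuous pair $(\alpha,\psi)$ satisfying Eq.~(\ref{bc}), with $0<z\le Z$, $\alpha$ nondecreasing and $1\le\psi\le2+Z$. It need not solve any field equation. We call it \emph{long-range} if $\inf_x(1+x)(1-\alpha)>0$.

The masses will range over a fixed compact subset of $(0,\infty)$. The letters $c,C$ denote positive constants that depend only on this set, on $Z$, and on $S,\kappa_i,n_i$. In particular, they do not depend on the infimum above.

\begin{lemma}\label{spectrum}
A long-range background has, for each $\mu,\kappa,n$, exactly one bound state with $n$ nodes and $0\le\omega<\mu$, up to a factor. Its frequency, and its normalized profile in $L^2$, depend continuously on $(\alpha,\psi,\mu)$. In any background, a bound state with $n$ nodes satisfies
\begin{equation}\label{nodebound}
\omega>\sigma_0\mu,\qquad w(x)-\mu<\frac{B}{x^2}\quad(x>0),\qquad B=\frac4\mu\big[(n+1)\pi+|\kappa|\big]^2 .
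\end{equation}
\end{lemma}

\begin{proof}
If $\omega\le\sigma_0\mu$, then $b\le0$ everywhere. The product $FG$ is then nonincreasing and starts at zero. This contradicts $FG>0$ at large $x$.

Suppose next that $w(L)-\mu\ge\eta=B/L^2$ for some $L$. Since $w$ is nonincreasing, $b\ge\eta$ and $a\ge\mu$ on $[L/2,L]$. The angle $\varphi$ of $(G,\sqrt{\mu/\eta}\,F)$ obeys $\varphi'\ge\sqrt{\mu\eta}-|\kappa|/x$ there, so it increases by more than $(n+1)\pi$. Thus $G$ has at least $n+1$ zeros for every nonzero solution. This proves Eq.~(\ref{nodebound}).

For existence, consider $\Delta(\omega)=\theta_-(1)-\theta_+(1)$. Bound states correspond to $\Delta\in\pi\mathbb Z$. At a zero of $G$ we have $\theta'=a>0$. Hence $\theta_->-\pi/2$ for $x>0$, and a bound state has $n$ nodes exactly when $\Delta=n\pi$.

The function $\Delta$ is jointly continuous in $(\alpha,\psi,\mu,\omega)$. For $\theta_-$ this follows from Eq.~(\ref{volterra}). For $\theta_+$, note that $x_0$ and $\delta$ can be chosen locally uniformly in the parameters. Any limit of decaying solutions with $H(x_0)=1$ has $FG\ge0$ on $[x_0,\infty)$. It therefore decays, and uniqueness identifies it. By Eq.~(\ref{decay}), the convergence also holds in $L^2(1,\infty)$.

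Applying Eq.~(\ref{wronski}) to neighboring frequencies now gives
\begin{equation}
\frac{d\Delta}{d\omega}=\frac1{H_-(1)}\int_0^1\frac{\psi^2H_-}{\alpha}\,dx+\frac1{H_+(1)}\int_1^\infty\frac{\psi^2H_+}{\alpha}\,dx>0,
\end{equation}
where $H_-$ and $H_+$ belong to the regular and decaying solutions. At $\omega=0$ we have $(FG)'=-\mu\psi^2H$, so $\theta_-<0<\theta_+$ and $\Delta(0)<0$.

In a long-range background, $\alpha(L)(\mu+B/L^2)<\mu$ for large $L$. For $\omega$ between these two numbers, the regular solution has at least $n+1$ nodes. Then $\theta_->\theta_++n\pi$ at large $x$. Both sides solve Eq.~(\ref{angle}), so the inequality holds everywhere, and $\Delta>n\pi$.

It follows that $\Delta=n\pi$ has exactly one root. The root is continuous in the parameters, because $\Delta$ is continuous and strictly increasing. Taking the profile to be a positive multiple of the regular solution, we obtain its continuity from Eqs.~(\ref{volterra}) and (\ref{decay}).
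\end{proof}

For a bound state, Eq.~(\ref{product}) gives
\begin{equation}\label{tail}
FG(x)=\int_x^\infty(aF^2-bG^2)\,dy>0\qquad\text{whenever }w(x)\le\mu .
\end{equation}
The zeros of $F$ therefore lie where $b>0$, and $\theta$ increases through them as well. Hence $F$ has $n$ zeros for $\kappa>0$ and $n+1$ zeros for $\kappa<0$. This agrees with the profiles computed in Refs.~\cite{Liang,Sun}.

The next lemma takes the place of an energy condition.

\begin{lemma}\label{komar}
Every bound state in a background satisfies
\begin{equation}
\omega\nu(x)\le k(x)\le3\mu\nu(x)\quad(x\ge0),\qquad \nu(x)\le Cx^3\nu(1)\quad(x\le1).
\end{equation}
\end{lemma}

\begin{proof}
If $w(x)\ge\mu$, then $b\ge0$ on $[0,x]$, and $k\ge\omega\nu$ follows from the definition of $k$. If $w(x)<\mu$, Eqs.~(\ref{product}) and (\ref{tail}) give
\begin{equation}
k(x)-\omega\nu(x)=FG(x)+2\int_0^xaF^2dy>0 .
\end{equation}
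The upper bound follows from $aF^2+bG^2\le aH=(\omega+\mu\alpha)\nu'$.

Finally, $|a|,|b|\le C$. Equation~(\ref{volterra}) then gives $|f|+|g|\le C$ and $|g-g(0)|\le Cx^2$ on $[0,1]$. The regular solution thus has $H\le Cx^2$ there, and $\int_0^1H\,dx\ge c$. This proves the last inequality, which does not depend on the normalization.
\end{proof}

We also need to know that a fixed fraction of a bound state lies inside a radius near which the lapse varies slowly.

\begin{lemma}\label{local}
For every bound state with $n$ nodes in a background, there is an $X\ge(\mu z)^{-1/2}$ such that
\begin{equation}
\nu(X/2)\ge c\,\nu(\infty),\qquad\alpha(X)-\alpha(X/2)\le C/X^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the smallest $x\ge1$ with $x^2(\mu-w(x))\ge1$. It exists because $w\to\omega<\mu$. Since $\mu-w\le\mu-\omega<\mu z$, we have $X\ge(\mu z)^{-1/2}$.

On $[X/4,X]$ we have $|w-\mu|\le C/X^2$. The upper bound on $w-\mu$ is Eq.~(\ref{nodebound}). For the lower bound, $\mu-w\le\mu-w(X)=X^{-2}$ if $X>1$, while $\mu-w\le\mu$ if $X=1$. As $\alpha=\omega/w$ and $w\ge\omega\ge c$, the estimate for $\alpha$ follows.

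Now put $y=x/X$, $P=y^{-\kappa}G$ and $Q=y^\kappa XF$. Then
\begin{equation}\label{PQ}
\frac{dP}{dy}=-ay^{-2\kappa}Q,\qquad\frac{dQ}{dy}=X^2b\,y^{2\kappa}P .
\end{equation}
On $[1/4,1]$ both coefficients are bounded by $C$, and $ay^{-2\kappa}\ge c$. Let $I=(\int_{1/4}^{1/2}P^2dy)^{1/2}$. By the second equation, $Q$ varies by at most $CI$ on $[1/4,1/2]$. There are points $y_1\in[1/4,1/3]$ and $y_2\in[5/12,1/2]$ where $|P|\le\sqrt{12}\,I$. Integrating the first equation between them shows that $|Q|\le CI$ at some intermediate point, and hence at $y_1$. Gronwall's inequality gives $|P|+|Q|\le CI$ on $[1/4,1]$.

Consequently $H\le CI^2$ on $[X/4,X]$, and $FG(X)\le CI^2/X$. For $x\ge X$, both $a$ and $-b$ are at least $c/X^2$. Equation~(\ref{tail}) then gives $\int_X^\infty H\,dx\le CX^2FG(X)\le CXI^2$. Altogether,
\begin{equation}
\int_{X/2}^\infty H\,dx\le CXI^2\le C\int_{X/4}^{X/2}G^2dx .
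\end{equation}
Since $H\le\nu'\le CH$, the estimate for $\nu$ follows.
\end{proof}

\subsection{Self-consistent solutions}

We first show that the redshift controls the conformal factor.

\begin{lemma}\label{conformal}
Let $\alpha,\psi$ be positive and locally Lipschitz on $[0,\infty)$ and satisfy Eq.~(\ref{bc}). Let $u$ be continuous and strictly increasing, with $u(0)=0$. Suppose that, almost everywhere,
\begin{equation}
0\le-x^2\psi'\le u,\qquad x^2\psi^2\alpha'\ge2\int_0^x\alpha\psi\,du .
\end{equation}
Then $\psi\le1+z/2$.
\end{lemma}

\begin{proof}
The function $\chi=\alpha\psi$ obeys
\begin{equation}
x^2\psi\chi'\ge2\int_0^x\chi\,du-\chi u\ge\Big(2\min_{[0,x]}\chi-\chi(x)\Big)u .
\end{equation}
Suppose that $\chi(x_1)<\chi(0)$, and let $x_2>0$ minimize $\chi$ on $[0,x_1]$. The right-hand side is positive just to the left of $x_2$, which contradicts minimality. Thus $\chi\ge\chi(0)$, and
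\begin{equation}
\left(\frac1\psi\right)'\le\frac{u}{x^2\psi^2}\le\frac{\alpha'}{2\chi(0)} .
\end{equation}
Integration gives $1-1/\psi(0)\le(1-\sigma_0)/(2\sigma_0\psi(0))$, that is, $\psi(0)\le1+z/2$. Since $\psi$ is nonincreasing, the claim follows.
\end{proof}

We use the following form of the Leray-Schauder continuation theorem~\cite{Leray,Browder}. Let $\mathcal C$ be a nonempty, closed, bounded, convex subset of a Banach space, and let $\Phi:\mathcal C\times[0,1]\to\mathcal C$ be continuous with relatively compact range. Then $\{(v,t):\Phi(v,t)=v\}$ is compact and has a connected component meeting both $t=0$ and $t=1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $Z$ at least as large as all redshifts under consideration. If shell $i$ has a prescribed frequency, denote it by $\hat\omega_i$ and treat $\mu_i\in[\hat\omega_i,(1+Z)\hat\omega_i]$ as an unknown.

\emph{Step 1: the potentials.} Given a long-range background, the masses and $q\in\Sigma$, take the bound states of Lemma~\ref{spectrum}, scaled so that $\nu_i(\infty)=q_i$. In this proof $\nu,u,k$ denote sums over the shells. Define
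\begin{equation}
V(x)=\int_x^\infty\frac{k}{y^2\psi^2}\,dy,\qquad W(x)=\int_x^\infty\frac{u}{y^2}\,dy .
\end{equation}
Lemma~\ref{komar} and Eq.~(\ref{nodebound}) give
\begin{equation}\label{sources}
c\nu\le k\le C\nu,\qquad0\le u\le C\nu,\qquad\nu\le C\min(x^3,1).
\end{equation}
Hence $V$ and $W$ are positive and decreasing, and
\begin{equation}\label{compact}
V+W\le\frac{C}{1+x},\qquad|V'|+|W'|\le C .
\end{equation}

Moreover, $V$ is comparable to $V_0(x)=\int_x^\infty\nu y^{-2}dy$. Since $V_0(1)\ge\nu(1)$, Lemma~\ref{komar} gives $V_0(0)\le CV_0(1)$. The function $V_0$ is decreasing, while $xV_0(x)=\int_1^\infty\nu(xt)t^{-2}dt$ is nondecreasing. Thus $V_0(x)\ge V_0(1)/(1+x)$, and
\begin{equation}\label{range}
\frac{V(x)}{V(0)}\ge\frac{c_0}{1+x}.
\end{equation}
The constant $c_0\in(0,1]$ is the same for all long-range backgrounds and all $q$.

\emph{Step 2: the map.} Let $\mathcal C$ consist of the unknown masses, in their intervals, together with continuous functions $U,\psi$ on $[0,\infty)$ such that $U$ is nonincreasing and
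\begin{equation}
U(0)=1,\quad U(\infty)=0,\quad U\ge\frac{c_0}{1+x},\quad1\le\psi\le2+Z,\quad\psi(\infty)=1 .
\end{equation}
This set is nonempty, closed, bounded and convex in the uniform norm. For $0<z\le Z$, each element defines a long-range background with $\alpha=1-(1-\sigma_0)U$. Let $A_*$ be a constant, to be fixed in Step 3, and put
\begin{equation}
A=\min\left\{A_*,\frac{1-\sigma_0}{V(0)}\right\},\qquad\tau=\frac{AV(0)}{1-\sigma_0}\in(0,1].
\end{equation}
Define $\Phi_{z,q}$ by
\begin{equation}\label{map}
U\mapsto\tau\frac{V}{V(0)}+\frac{1-\tau}{1+x},\qquad
\psi\mapsto\min\{2+Z,\,1+AW\},\qquad
\mu_i\mapsto\frac{\hat\omega_i\mu_i}{\omega_i}.
\end{equation}
The last rule applies only to the unknown masses. By Eqs.~(\ref{range}) and (\ref{nodebound}), $\Phi_{z,q}$ maps $\mathcal C$ into itself.

The map is jointly continuous in its argument and in $(z,q)$. Indeed, Lemma~\ref{spectrum} gives uniform convergence of $k$ and $u$ along any convergent sequence of arguments. Equation~(\ref{sources}) and dominated convergence then give uniform convergence of $V$ and $W$.

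For $z$ in a compact subset of $(0,Z]$, the range is relatively compact. To see this, note that $\tau V/V(0)=AV/(1-\sigma_0)$ and $A\le A_*$. By Eq.~(\ref{compact}), the images are uniformly Lipschitz and approach their limits at infinity uniformly, so the Arzel\`a-Ascoli theorem applies.

The continuation theorem therefore provides a compact connected set of fixed points over any path $(z(t),q(t))$. It remains to show that neither cutoff is active at a fixed point.

\emph{Step 3: the amplitude.} At a fixed point, $\alpha'\ge Ak/(x^2\psi^2)$. Choose a shell with $q_i\ge1/(S+1)$, and take its radius $X$ from Lemma~\ref{local}. Then $k\ge c$ on $[X/2,X]$, so
\begin{equation}
\frac{cA}{X}\le\alpha(X)-\alpha(X/2)\le\frac{C}{X^2}.
\end{equation}
Hence $A\le C/X\le C_1\sqrt z$, with $C_1$ independent of $A_*$. We fix $A_*>C_1\sqrt Z$. Every fixed point then has $\tau=1$ and $\alpha=1-AV$.

\emph{Step 4: the conformal factor.} At a fixed point, $\psi$ is Lipschitz and $0\le-x^2\psi'\le Au$ almost everywhere. Lemma~\ref{komar} and Eq.~(\ref{cumul}) give
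\begin{equation}
x^2\psi^2\alpha'=Ak\ge A\sum_i\omega_i\nu_i=2\int_0^x\alpha\psi\,d(Au).
\end{equation}
By Lemma~\ref{conformal}, $\psi\le1+z/2<2+Z$. Hence $\psi=1+AW$.

\emph{Step 5: the star.} Multiply all the spinors by $\sqrt A$. They still solve Eq.~(\ref{dirac}), and the identities $\alpha=1-AV$ and $\psi=1+AW$ now give Eq.~(\ref{einstein}). The last rule in Eq.~(\ref{map}) gives $\omega_i=\hat\omega_i$ for the prescribed frequencies. We have thus obtained a star with $N_i=Aq_i$, which depends continuously on the fixed point. This proves (a) and (b).

The bounds on $\omega_i$ and $\psi$ and the upper bound on $N=A$ have been shown above. The lower bound follows from $A=(1-\sigma_0)/V(0)$ and Eq.~(\ref{compact}). Finally, $u$ is increasing, so $-x\psi'=Au/x\le AW=\psi-1$. By Eq.~(\ref{radial}), $\dot r\ge(2-\psi)/\psi$. If $z\le2$, then $\psi(x)<\psi(0)\le2$ for $x>0$, and therefore $\dot r>0$.
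\end{proof}

The redshift can be exchanged for another parameter as follows.

\begin{lemma}\label{exchange}
Let $0<z_1<Z$, and let $h$ be a continuous function on $\mathcal C\times[z_1,Z]\times\Sigma$. Suppose that $h>0$ at all fixed points with $z=z_1$, and $h<0$ at all fixed points with $z=Z$. Then every path $q(t)$ in $\Sigma$ is covered by a compact connected family of stars with $h=0$ and $z_1<z<Z$.
\end{lemma}

\begin{proof}
Add $z\in[z_1,Z]$ to the unknowns, and map it to the point of $[z_1,Z]$ nearest to $z+h$. The continuation theorem applies to the enlarged map. The sign conditions exclude fixed points at the endpoints, and an interior fixed point has $h=0$.
\end{proof}

In the applications we take $Z=2$. Neither $\mathcal C$ nor $\Phi$ depends on $z_1$. The fixed points with $z=2$ and $q\in\Sigma$ therefore form a compact set $\mathcal K$ that is independent of $z_1$.

\subsection{Synchronized frequency}

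Prescribing $\omega_0=\dots=\omega_S$ in Theorem~\ref{main} gives synchronized stars with any number of states, at every redshift and for all particle fractions. The masses are then part of the solution. In Ref.~\cite{Liang} the two masses are held fixed instead. The solutions reported there have $\mu_1<\mu_0$, and for nearly equal masses they form a branch joining the two single-state stars. We can derive the mass ordering and the existence of such a connection.

\begin{theorem}\label{sync}
Let $\kappa_0=\kappa_1$ and $n_1>n_0$.

(a) In any star with $z\le2$, the equality $\omega_0=\omega_1$ implies $\mu_1<\mu_0$.

(b) Let $S=1$. There is an $m_*<1$ with the following property. For any fixed masses with $m_*<\mu_1/\mu_0<1$, there is a compact connected family of synchronized stars on which $N_1/N$ takes every value in $[0,1]$.
\end{theorem}

\begin{proof}
(a) Every star is a background if $Z$ is taken large enough. Write $\omega$ for the common frequency, and suppose that $\mu_1\ge\mu_0$. With $\lambda=(\omega+\mu_1)/(\omega+\mu_0)$, the pair $(G_1,\lambda F_1)$ solves Eq.~(\ref{dirac}) with coefficients $a_1/\lambda$ and $\lambda b_1$. We have
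\begin{equation}
a_0-\frac{a_1}{\lambda}=\psi^2\frac{(\mu_1-\mu_0)(w-\omega)}{\omega+\mu_1},\qquad
b_0-\lambda b_1=\psi^2\frac{(\mu_1-\mu_0)(\omega+\mu_0+\mu_1-w)}{\omega+\mu_0}.
\end{equation}
Both differences are nonnegative, since $\omega\le w\le3\omega$ and $\omega<\mu_0$.

Normalize both bound states as regular solutions, and let $\varphi$ be the angle of $(G_1,\lambda F_1)$. Near the center $F_0F_1>0$ and $G_0G_1>0$, by Eq.~(\ref{volterra}) and $b_i(0)>0$. Equation~(\ref{wronski}) thus gives $\varphi\le\theta_0$ near the center. The comparison principle for Eq.~(\ref{angle}) extends this to all $x$. Hence $n_1\le n_0$, a contradiction.

(b) Prescribe $\omega_0=\omega_1=1$. By (a), $m_*=\max_{\mathcal K}\mu_1/\mu_0<1$. Given $m\in(m_*,1)$, choose $z_1\in(0,2)$ with $1/(1+z_1)>m$. At $z=z_1$ we have $\mu_1>1$ and $\mu_0<1+z_1$, so $\mu_1/\mu_0>m$. Apply Lemma~\ref{exchange} with $h=\mu_1/\mu_0-m$ and $q(t)=(1-t,t)$. Finally, use Eq.~(\ref{scaling}) to rescale each star to the required value of $\mu_0$. This rescaling is continuous along the family.
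\end{proof}

\subsection{Nonsynchronized frequency}

Now prescribe all the masses. If two shells have the same $\mu$ and $\kappa$, the one with more nodes has the strictly larger frequency, because $\Delta$ is increasing. Theorem~\ref{main}(b) shows that, at each fixed redshift, a connected family of MSDSs joins a star made only of the first shell to a star made only of the second. At fixed $\omega_0$, the computations of Ref.~\cite{Liang} find such a connection only above a threshold frequency. At fixed $z$ there is no threshold.

We can also fix $\omega_0$, or impose the normalization required by the exclusion principle.

\begin{theorem}\label{nonsync}
(a) For prescribed $\mu_i,\kappa_i,n_i$ there is an $\omega_*<\mu_0$ with the following property. For each $\hat\omega\in(\omega_*,\mu_0)$, every path in $\Sigma$ is covered by a compact connected family of stars with $\omega_0=\hat\omega$.

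(b) Fix distinct pairs $(\kappa_i,n_i)$. For every $z>0$ there is a common mass $\mu$ for which a star of central redshift $z$ exists with exactly one fermion in each mode, that is, $N_i=2|\kappa_i|$. A star with these occupation numbers also exists for every sufficiently small prescribed $\mu>0$.
\end{theorem}

\begin{proof}
(a) Put $\omega_*=\max_{\mathcal K}\omega_0<\mu_0$. Choose $z_1\in(0,2)$ with $\mu_0/(1+z_1)>\hat\omega$, and apply Lemma~\ref{exchange} with $h=\omega_0-\hat\omega$.

(b) Let $N_f=2\sum_i|\kappa_i|$, and take $\mu_i=1$ and $q_i=2|\kappa_i|/N_f$. The scaling (\ref{scaling}) turns a star with particle number $A$ into one with particle number $N_f$ and mass $\mu=\sqrt{A/N_f}$. This proves the first statement. For the second, Theorem~\ref{main}(c) gives $A\ge c$ on $\mathcal K$, and $A\le C\sqrt{z_1}$ at $z=z_1$. If $\mu^2N_f<c$, Lemma~\ref{exchange} applies with $h=\mu^2N_f-A$ and $z_1$ small.
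\end{proof}

\subsection{Binding energy}

The binding energy is $E_B=M-\sum_i\mu_iN_i$. Its sign can be determined on a range of redshifts that does not depend on the number of shells or on their masses and quantum numbers.

\begin{theorem}\label{binding}
Every star with $z\le1/8$ has $E_B<0$.
\end{theorem}

\begin{proof}
Let $u,k$ be the sums over the shells of the star, and put $e(x)=\sum_i\omega_i\nu_i(x)$, so that $de=2\alpha\psi\,du$. All integrals below run over $(0,\infty)$. Define
\begin{equation}
T=\sum_i\int a_iF_i^2dx=\sum_i\int b_iG_i^2dx,\qquad Y=\int(1-\alpha)\,de>0,\qquad\epsilon=\frac{z}{2+z}.
\end{equation}
The two expressions for $T$ agree by Eq.~(\ref{product}). Equation~(\ref{mass}) gives $M=e(\infty)+2T$.

Since $w_i<(1+z)\mu_i$, we have $b_i\le\epsilon a_i$. Using also $\omega_i-\mu_i\alpha\ge\omega_i(1-\alpha)-(\mu_i-\omega_i)$, we find
\begin{equation}
(1+\epsilon)T\ge\sum_i\int b_iH_i\,dx=\sum_i\int(\omega_i-\mu_i\alpha)\,d\nu_i\ge Y-\sum_i(\mu_i-\omega_i)N_i .
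\end{equation}
Therefore
\begin{equation}\label{EB}
E_B=2T-\sum_i(\mu_i-\omega_i)N_i\le(3+\epsilon)T-Y .
\end{equation}

To estimate $T$, put $J=2\int(1-\alpha)\,du$. Since $\alpha\psi\ge\sigma_0$, we have $J\le(1+z)Y$. From $M=2u(\infty)$,
\begin{equation}\label{T1}
2T=\int\left(\frac1{\alpha\psi}-1\right)de=J-\int\left(1-\frac1\psi\right)de .
\end{equation}
Equation~(\ref{einstein}) implies $u\alpha'=k(1/\psi)'$. Integrating by parts, we obtain
\begin{equation}\label{T2}
\frac J2=\int k\left(\frac1\psi\right)'dx=\int\left(1-\frac1\psi\right)de+\int(k-e)\left(\frac1\psi\right)'dx .
\end{equation}

Because $b_i\le\psi^2w_i(1-\alpha)$, Eq.~(\ref{cumul}) gives $k-e\le T+Y$ at every radius. Lemmas~\ref{komar} and \ref{conformal} apply to every star and give $1-1/\psi(0)\le\epsilon$. Since $(1/\psi)'\ge0$, Eqs.~(\ref{T1}) and (\ref{T2}) yield
\begin{equation}
2T\le\frac{1+z}{2}\,Y+\epsilon(T+Y).
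\end{equation}
For $z\le1/8$ we have $\epsilon\le1/17$, and hence $T\le\frac{169}{528}Y$. Equation~(\ref{EB}) then gives
\begin{equation}
E_B\le\left(\frac{52}{17}\cdot\frac{169}{528}-1\right)Y=-\frac{47}{2244}\,Y<0 .
\end{equation}
\end{proof}

\section{Conclusion}\label{sec5}

We have proved that the Einstein-Dirac system has multi-state stars for every finite list of filled shells, all node numbers, all particle fractions and every central redshift. For each shell, either the mass or the frequency can be prescribed. The proof does not use a Newtonian solution or a nondegeneracy property, which is why it applies equally to excited states and to strong fields.

For the two-state model of Ref.~\cite{Liang}, Theorems~\ref{sync} and \ref{nonsync} establish connected families from the ground-state star to the excited star when $\mu_1/\mu_0$, or $\omega_0/\mu_0$, is fixed sufficiently close to one. At fixed redshift such a family always exists. In addition, every star with $z\le1/8$ has negative binding energy, although we do not expect this constant to be optimal.

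Several questions remain open. We have not derived the numerical thresholds $0.7694$ and $0.733$ of Ref.~\cite{Liang}, or the double-branch structure found below them. Our families are connected sets, and we have not shown that they are smooth curves. Uniqueness at a given redshift should not be expected in general, since it fails numerically for excited many-fermion states~\cite{Leith2}. For $z>2$ the solutions are smooth and free of horizons, but we have not shown that the area radius is monotone. Finally, negative binding energy does not imply dynamical stability, which requires a separate analysis.

\end{document}
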